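# A short proof that generalized diagonal Prikry forcing is subcomplete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minden proved that the diagonal Prikry forcing over any infinite discrete set of measurable cardinals is subcomplete. We give a short, self-contained proof, including the hull condition. One rank function replaces the infinitary logic, and no genericity criterion is needed. The same argument gives subcompleteness above μ and covers the forcing that adds an ω-sequence to each of the measurables.

## 1. Introduction

### The forcing

Let $D$ be an infinite set of measurable cardinals that is *discrete*: $\sup(D\cap\kappa)<\kappa$ for all $\kappa\in D$. For each $\kappa\in D$, fix a nonprincipal $\kappa$-complete ultrafilter $U_\kappa$ on $\kappa$. Let $\lambda$ be the supremum of the first $\omega$ elements of $D$.

A condition in the *generalized diagonal Prikry forcing* $\mathbb D$ is a pair $(s,A)$. The *stem* $s$ is a finite partial function on $D$ with $s(\kappa)<\kappa$. The *upper part* $A$ assigns a set $A(\kappa)\in U_\kappa$ to each $\kappa\in D\setminus\operatorname{dom}s$. We put $(t,B)\le(s,A)$ if

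- $t\supseteq s$;
- $t(\kappa)\in A(\kappa)$ for $\kappa\in\operatorname{dom}t\setminus\operatorname{dom}s$;
- $B(\kappa)\subseteq A(\kappa)$ for $\kappa\in D\setminus\operatorname{dom}t$.

### Subcompleteness

We use Jensen's definitions [5], as presented in [7]. A transitive $\mathsf{ZFC}^-$ model $\bar N$ is *full* if there is a model $M=L_\gamma(\bar N)$ of $\mathsf{ZFC}^-$ such that
$$\operatorname{ran}f\in\bar N\quad\text{whenever } u\in\bar N,\ f\in M,\ f:u\to\bar N .$$
Here $\bar N$ belongs to $M$ as a structure, together with its predicates. In particular, every subset of an element of $\bar N$ that lies in $M$ lies in $\bar N$.

A *standard setup* for a forcing $\mathbb P$ and a cardinal $\theta$ consists of:

- a model $N=\langle L_\tau[Z],\in,Z\rangle$ of $\mathsf{ZFC}^-$ with $\theta<\tau$ and $\mathbb P\in H_\theta\subseteq N$;
- an elementary embedding $\sigma:\bar N\to N$, where $\bar N$ is countable, transitive and full, and $X=\operatorname{ran}\sigma$ contains $\theta$, $\mathbb P$ and an arbitrary parameter $c$;
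- a filter $\bar G$ that is $\bar{\mathbb P}$-generic over $\bar N$.

We write $\bar x=\sigma^{-1}(x)$ for $x\in X$. Let $\delta=\delta(\mathbb P)$ be the least size of a dense subset of $\mathbb P$.

The forcing $\mathbb P$ is *subcomplete* if, for all sufficiently large $\theta$ and every standard setup, some condition forces that there is $\sigma'\in V[G]$ such that:

1. $\sigma':\bar N\to N$ is elementary;
2. $\sigma'(\bar\theta,\bar{\mathbb P},\bar c)=(\theta,\mathbb P,c)$;
3. $\operatorname{Hull}^N(\delta\cup\operatorname{ran}\sigma')=\operatorname{Hull}^N(\delta\cup X)$;
4. $\sigma'[\bar G]\subseteq G$.

It is *subcomplete above* $\mu$ if this holds for setups with $\mu\in X$, with the further requirement

5. $\sigma'(\bar\mu)=\mu$, and $\sigma'$ agrees with $\sigma$ on $H_{\bar\mu}^{\bar N}$.

Ordinary subcompleteness is the case $\mu=\omega$.

**Theorem.** *The forcing $\mathbb D$ is subcomplete. In fact, it is subcomplete above every infinite cardinal $\mu<\lambda$.*

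### Previous work

Jensen [5] proved that Prikry forcing is subcomplete, and Fuchs [2] proved the same for Magidor forcing. The Theorem, for normal measures and regular $\mu$, is due to Minden [6, 7], as is the variant in Section 4. Fuchs and Switzer [4] later studied the weaker notion that omits clause 3. We keep that clause.

The only earlier proof of the Theorem that I know is Minden's, which adapts Jensen's. It constructs two liftups of $\bar N$ and two infinitary theories over admissible sets. It applies Jensen's Transfer Lemma for almost full models, passes to a collapse extension, and uses Barwise completeness twice. It also relies on Fuchs's characterization of generic sequences [1].

### What is new

The proof below uses none of those results. It consists of two propositions, both proved from the definitions. The first is combinatorial.

**Proposition A.** *In any standard setup for $\mathbb D$, there is a filter $F\supseteq\sigma[\bar G]$ on $\mathbb D$ that meets every member of every family $\mathcal E\in X$ of fewer than $\lambda$ dense sets.*

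The second is a criterion that applies to arbitrary forcings and is checked in the ground model.

**Proposition B.** *Take a standard setup for $\mathbb P$ and an infinite cardinal $\mu\in X$ with $2^\mu\le\delta(\mathbb P)$. Suppose that some filter $F\supseteq\sigma[\bar G]$ on $\mathbb P$ meets every member of every family $\mathcal E\in X$ of at most $2^\mu$ dense sets. Then some condition in $F$ forces that there is $\sigma'$ satisfying clauses 1–5.*

*Proof of the Theorem from A and B.* For each $\kappa\in D$, the stems $\{(\kappa,\xi)\}$ with $\xi<\kappa$ give an antichain of size $\kappa$. Also, $\lambda$ is a strong limit. So $2^\mu<\lambda\le\delta(\mathbb D)$, and Proposition B applies to the filter from Proposition A. ∎

Normality of the measures is not used. We also verify clause 4 directly for the generic filters. The Main Claim of [7] gives the corresponding inclusion for the generic sequences, while for uncountable $D$ clause 4 also constrains the coordinates outside $\operatorname{ran}\sigma'$.

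Several ideas are borrowed. Using $\sigma$ itself as evidence that the search for $\sigma'$ can succeed is Jensen's idea. Lemma 1 is a form of the strong Prikry property (compare [1, 3]). Lemma 2 is the usual Łoś argument for cofinal embeddings, and is all that we retain from the theory of liftups. The rank is the classical ordinal value of a position in an open game.

## 2. Proof of Proposition A

For $p=(s,A)\in\mathbb D$, let $[p]$ be the set of all $S\in\prod_{\kappa\in D}\kappa$ such that $s\subseteq S$ and $S(\kappa)\in A(\kappa)$ for $\kappa\notin\operatorname{dom}s$. These sequences are taken in $V$. Clearly $q\le p$ implies $[q]\subseteq[p]$. For $E\subseteq\mathbb D$, put $[E]=\bigcup_{p\in E}[p]$.

**Lemma 1.** *If $E$ is dense and $s$ is a stem, then $[(s,A)]\subseteq[E]$ for some $A$.*

*Proof.* Call $s$ *good* if there is such an $A$, and *bad* otherwise. Stems of members of $E$ are good. Write $s+(\kappa,\xi)$ for $s\cup\{(\kappa,\xi)\}$. Each $\kappa\in D$ is inaccessible and $D$ is discrete, so stems and upper parts have fewer than $\kappa$ possible restrictions to $D\cap\kappa$.

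(i) *If $\kappa\in D\setminus\operatorname{dom}s$, $B\in U_\kappa$, and $s+(\kappa,\xi)$ is good for all $\xi\in B$, then $s$ is good.*

Choose witnesses $A_\xi$, and shrink $B$ within $U_\kappa$ so that $A_\xi\restriction\kappa$ is the same for all $\xi\in B$. Let $A\restriction\kappa$ be this common value, let $A(\kappa)=B$, and let $A(\kappa')=\bigcap_{\xi\in B}A_\xi(\kappa')$ at the remaining coordinates $\kappa'>\kappa$. Then
$$[(s,A)]\subseteq\bigcup_{\xi\in B}[(s+(\kappa,\xi),A_\xi)]\subseteq[E].$$

(ii) *No stem is bad.*

Suppose $s$ is bad. For $\kappa\in D\setminus\operatorname{dom}s$, let $A(\kappa)$ be the set of $\xi<\kappa$ such that $t+(\kappa,\xi)$ is bad for every bad $t\supseteq s$ with $\operatorname{dom}(t\setminus s)\subseteq\kappa$. There are fewer than $\kappa$ such $t$, so $A(\kappa)\in U_\kappa$ by (i). Every extension of $(s,A)$ has a bad stem, as we see by adding its new coordinates in increasing order. This contradicts the density of $E$. ∎

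*Proof of Proposition A.* The set $\sigma[\bar G]$ is countable and directed. We choose a sequence $S$ that lies in $[p]$ for every $p\in\sigma[\bar G]$. If $\kappa\in\operatorname{dom}s$ for some $(s,A)\in\sigma[\bar G]$, put $S(\kappa)=s(\kappa)$. By directedness, every member of $\sigma[\bar G]$ allows this value. For any other $\kappa\in D$, use countable completeness to choose
$$S(\kappa)\in\bigcap\{A(\kappa):(s,A)\in\sigma[\bar G]\}.$$

Let $F=\{p:S\in[p]\}$, so that $\sigma[\bar G]\subseteq F$. This is a filter: two members have a common extension in $F$, obtained by taking the union of the stems and intersecting the upper parts on the remaining coordinates.

Let $\mathcal E\in X$ be a family of fewer than $\lambda$ dense sets, and put
$$E'=\{q\in\mathbb D: [q]\subseteq[E]\text{ for all }E\in\mathcal E\}.$$
This set is dense. Given a condition, first extend it so that its stem is defined at the finitely many $\kappa\in D$ with $\kappa\le|\mathcal E|$. Then intersect its upper part with the $|\mathcal E|$ upper parts that Lemma 1 provides for this stem.

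All members of $\prod_{\kappa\in D}\kappa$ lie in $H_\theta\subseteq N$. So $E'$ is definable in $N$ from $\mathbb D$ and $\mathcal E$, and hence $E'\in X$. By genericity of $\bar G$, there is $q\in E'\cap\sigma[\bar G]$. For each $E\in\mathcal E$ we then have $S\in[q]\subseteq[E]$, which says that $F$ meets $E$. ∎

## 3. Proof of Proposition B

We assign ranks to finite attempts at building $\sigma'$. From $\sigma$ and $F$ we obtain an infinite sequence of attempts that is descending for the comparison of ranks. In $V[G]$ we then build $\sigma'$ by always staying above that sequence.

Let $M$ witness that $\bar N$ is full, and put $C=\operatorname{Hull}^N(\delta\cup X)$. Since $\mathbb P\in H_\theta\subseteq N$, the model $N$ computes $\delta$ correctly, so $\delta\in X$. As $N$ has definable Skolem functions and satisfies Replacement,
$$C=\{f(\xi): f\in X\text{ is a function with domain }\delta,\ \xi<\delta\}.\tag{H}$$

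### Step 1. Carrying relations from $\bar N$ to $C$

Let $Y\in M$ be a $k$-ary relation on $\bar N$. By fullness, $Y\cap u^k\in\bar N$ for every $u\in\bar N$. Define
$$Y^*=C^k\cap\bigcup_{u\in\bar N}\sigma(Y\cap u^k).$$

**Lemma 2.** *For any such relations $Y_1,\dots,Y_m$, the map $\sigma:(\bar N,Y_1,\dots,Y_m)\to(C,Y_1^*,\dots,Y_m^*)$ is elementary.*

*Proof.* By (H), each $\vec a\in C^k$ lies in $\sigma(u)^k$ for some $u\in\bar N$. For any such $u$,
$$\vec a\in Y^*\iff\vec a\in\sigma(Y\cap u^k),$$
because $\sigma(Y\cap u^k)$ and $\sigma(Y\cap v^k)$ agree on $\sigma(u)^k\cap\sigma(v)^k$. So $*$ commutes with Boolean operations and with permuting, identifying or adding variables. It also sends the atomic relations of $\bar N$ to those of $C$.

It commutes with projection too. Suppose $Y=\{\vec x:\exists y\ (\vec x,y)\in Y'\}$. Clearly the projection of $(Y')^*$ is contained in $Y^*$. Conversely, let $\vec a\in Y^*\cap\sigma(u)^k$. Apply fullness to the function that picks the least witness in the canonical well-order of $\bar N$. This gives $v\in\bar N$ with $v\supseteq u$ that contains a witness for each $\vec x\in Y\cap u^k$. Thus
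$$N\models\exists y\ (\vec a,y)\in\sigma(Y'\cap v^{k+1}),$$
and there is such a $y$ in $C$, since $C\prec N$.

By induction, a formula that defines $Y$ in the first structure defines $Y^*$ in the second. Finally, $\vec x\in Y$ if and only if $\sigma(\vec x)\in Y^*$. ∎

The satisfaction relation $\mathrm{Sat}$ of $\bar N$ belongs to $M$. For each formula $\varphi$, Lemma 2 transfers the sentence $\forall\vec x\,(\mathrm{Sat}(\varphi,\langle\vec x\rangle)\leftrightarrow\varphi(\vec x))$ to $C$. So $\mathrm{Sat}^*$ is satisfaction in $N$ for tuples from $C$.

### Step 2. Ranking finite attempts

Fix a dense set $Q\subseteq\mathbb P$ of size $\delta$ with $Q\in X$. A *code* is a triple $r=(T,I,b)$, where $T$ is a set of formulas of the language of $N$ in the variables $v_0,v_1,\dots$, $I\subseteq\omega$, and $b$ is a partial function from $\omega$ to $H_\mu$. (The component $b$ serves only for clause 5.) The set $R$ of codes belongs to $X$ and has size at most $2^\mu\le\delta$. Hence $Q\cup R\subseteq C$.

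A *node* is a triple $(r,e,p)\in R\times N^{<\omega}\times Q$. With $r=(T,I,b)$, the node is *correct* if

- $N\models\varphi[e]$ for all $\varphi\in T$ with free variables among $\{v_i:i<|e|\}$;
- $e(i)\in\mathbb P$ and $p\le e(i)$ for all $i\in I$ with $i<|e|$;
- $e(i)=b(i)$ for all $i\in\operatorname{dom}b$ with $i<|e|$.

For $y\in N$, a *$y$-successor* of a node $(r,e,p)$ is a correct node $(r,e',p')$ such that $e'\supsetneq e$, $p'\le p$, and $y=f(\xi)$ for some function $f\in\operatorname{ran}e'$ and some $\xi<\delta$.

The same definitions make sense in $(\bar N,\mathrm{Sat})$, using $\bar R,\bar Q,\bar{\mathbb P},\bar\delta$. In $(C,\mathrm{Sat}^*)$ they have exactly the meaning just given.

Work in $M$, with the nodes of $\bar N$. By recursion on $\alpha$, let $W_\alpha$ be the set of nodes $(r,e,p)$ for which there are $q\le p$ in $\bar Q$ and $y\in\bar N$ such that all $y$-successors of $(r,e,q)$ lie in $\bigcup_{\beta<\alpha}W_\beta$. Let $\rho(z)$ be the least $\alpha$ with $z\in W_\alpha$, or $\infty$ if there is none. Here $\infty$ is above all ordinals, and $\infty+1=\infty$.

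By Replacement, $\rho\in M$ and its ordinal values are bounded in $M$. Therefore
$$\rho(r,e,p)=\min_{q\le p,\ y}\ \sup\{\rho(z)+1: z\text{ is a $y$-successor of }(r,e,q)\},\tag{R}$$
and a supremum here is $\infty$ only if one of its terms is.

Write $z\lhd w$ if $\rho(z)+1\le\rho(w)$. Call $w$ *tight* if there is $y$ such that $z\lhd w$ for every $y$-successor $z$ of $w$. We need three facts, in which $p$ and $q$ range over $\bar Q$.

**(a)** *If $q\le p$ and $(r,e,q)\lhd w$, then $(r,e,p)\lhd w$.*

Indeed, (R) gives $\rho(r,e,p)\le\rho(r,e,q)$.

**(b)** *For all $r$ and $e$, the set of $q$ such that $(r,e,q)$ is tight is dense.*

Given $p$, take $q$ and $y$ attaining the minimum in (R). Every $y$-successor $z$ of $(r,e,q)$ satisfies $\rho(z)+1\le\rho(r,e,p)\le\rho(r,e,q)$.

**(c)** *If $z'\lhd z\lhd(r,e,p)$, then for all $q\le p$ and all $y$, the node $(r,e,q)$ has a $y$-successor $w$ with $z'\lhd w$.*

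The supremum in (R) for $q$ and $y$ is at least $\rho(z)+1$. So some $y$-successor $w$ has $\rho(w)\ge\rho(z)\ge\rho(z')+1$.

Facts (a)–(c) are first-order statements about $(\bar N,\mathrm{Sat},\lhd)$. By Lemma 2, they hold in $(C,\mathrm{Sat}^*,\lhd^*)$. We now write $\lhd$ for $\lhd^*$, and interpret "tight" for nodes of $C$ in this structure. The relation $\lhd$ need not be irreflexive or well-founded.

### Step 3. A descending sequence in $V$

Enumerate $\bar N$ without repetition as $\langle x_i:i<\omega\rangle$, with $x_0=(\bar\theta,\bar{\mathbb P},\bar c,\bar\mu)$. Put $a_i=\sigma(x_i)$ and $a=\langle a_i:i<\omega\rangle$. From now on, $r=(T,I,b)$ is the following code:

- $T$ is the set of formulas true in $\bar N$ under the assignment $v_i\mapsto x_i$;
- $I=\{i:x_i\in\bar G\}$;
- $b=\{(i,a_i):x_i\in H^{\bar N}_{\bar\mu}\}$.

Note that $r\in R\subseteq C$.

**Claim.** *For each finite initial segment $e$ of $a$, there is $p\in F\cap Q$ such that $(r,e,p)$ is tight.*

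*Proof.* We have $e\in X$. By fullness, the set
$$\bar E=\{(r',p)\in\bar R\times\bar Q:(r',\bar e,p)\text{ is tight in }(\bar N,\mathrm{Sat},\lhd)\}$$
belongs to $\bar N$. By (b) and elementarity, the sections of $\sigma(\bar E)$ at the members of $R$ form a family in $X$ of at most $2^\mu$ dense sets. So $F$ meets the section at $r$. By Lemma 2, that section is $\{p\in Q:(r,e,p)\text{ is tight}\}$. ∎

We now choose tight nodes $z_n=(r,e_n,p_n)\in C$, where $e_n$ is an initial segment of $a$ and $p_n\in F$, such that
$$z_{n+1}\lhd z_n\quad\text{for all }n.$$
Start with $e_0=\langle a_0\rangle$, and take $p_0$ from the Claim.

Given $z_n$, let $y\in C$ witness that it is tight. By (H), $y=f(\xi)$ for some $f\in X$ and $\xi<\delta$. Let $e_{n+1}\supsetneq e_n$ be a finite initial segment of $a$ with $f$ in its range, and take $p_{n+1}$ from the Claim. Since $F$ is a filter containing $\sigma[\bar G]$, some $q\in Q$ lies below $p_n$, $p_{n+1}$, and all $a_i$ with $i\in I$ and $i<|e_{n+1}|$. Then $(r,e_{n+1},q)\in C$ is a $y$-successor of $z_n$. So $(r,e_{n+1},q)\lhd z_n$, and (a) gives $z_{n+1}\lhd z_n$.

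### Step 4. The embedding in $V[G]$

We show that $p_0$ is the required condition. Let $G\ni p_0$ be generic over $V$. In $V[G]$ we choose nodes $w_n=(r,d_n,q_n)\in C$ such that
$$q_n\in G,\qquad z_{n+1}\lhd w_n,\qquad w_{n+1}\text{ is an $a_n$-successor of }w_n.$$
Start with $w_0=z_0$. Given $w_n$, we have $z_{n+2}\lhd z_{n+1}\lhd w_n$. By (c), the set
$$\{q\in Q:\text{some $a_n$-successor }(r,d,q)\in C\text{ of }w_n\text{ satisfies }z_{n+2}\lhd(r,d,q)\}$$
is dense below $q_n$. This set belongs to $V$, so it meets $G$. That gives $w_{n+1}$.

Let $d=\bigcup_n d_n$, a sequence of length $\omega$, and define $\sigma'(x_i)=d(i)$. Every $w_n$ with $n\ge1$ is correct. We check the five clauses.

1. The sequence $d$ satisfies $T$ in $N$, so $\sigma'$ is elementary.
2. We have $d(0)=a_0=(\theta,\mathbb P,c,\mu)$.
3. Each $d_n$ is in $C$, so $\operatorname{ran}\sigma'\subseteq C$. Conversely, each $a_n$ equals $f(\xi)$ for some $f\in\operatorname{ran}d_{n+1}$ and $\xi<\delta$. So $X\subseteq\operatorname{Hull}^N(\delta\cup\operatorname{ran}\sigma')$, and the two hulls are equal.
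4. If $x_i\in\bar G$, then $i\in I$, so $q_n\le d(i)$ for all large $n$. Hence $\sigma'(x_i)\in G$.
5. The value of $d(0)$ gives $\sigma'(\bar\mu)=\mu$. If $x_i\in H^{\bar N}_{\bar\mu}$, then $d(i)=b(i)=\sigma(x_i)$.

This proves Proposition B and completes the proof of the Theorem. ∎

## 4. Adding an ω-sequence to each measurable

Now assume that each $U_\kappa$ is normal. A condition in the generalized Prikry forcing $\mathbb D^*$ is a pair $(s,A)$ of functions on $D$. Each $s(\kappa)$ is a finite subset of $\kappa$, empty for all but finitely many $\kappa$, and each $A(\kappa)\in U_\kappa$ lies above $s(\kappa)$. We put $(t,B)\le(s,A)$ if, for all $\kappa\in D$,
$$s(\kappa)\subseteq t(\kappa)\subseteq s(\kappa)\cup A(\kappa)\quad\text{and}\quad B(\kappa)\subseteq A(\kappa).$$

**Corollary.** *The forcing $\mathbb D^*$ is subcomplete above every infinite cardinal $\mu<\lambda$.*

*Proof.* As before, $\delta(\mathbb D^*)\ge\lambda$. So it suffices to prove Proposition A for $\mathbb D^*$.

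Let $[(s,A)]$ be the set of functions $S$ on $D$ such that each $S(\kappa)$ has order type $\omega$ and $s(\kappa)\subseteq S(\kappa)\subseteq s(\kappa)\cup A(\kappa)$. For $\xi$ above $s(\kappa)$, let $s+(\kappa,\xi)$ be the result of adding $\xi$ to $s(\kappa)$. The proof of Lemma 1, with $\kappa$ now ranging over all of $D$, changes in two places.

In (i), put
$$A(\kappa)=\{\eta\in B:\eta\in A_\xi(\kappa)\text{ for all }\xi\in B\cap\eta\}.$$
This is in $U_\kappa$ by normality. Any $S\in[(s,A)]$ then lies in $[(s+(\kappa,\xi),A_\xi)]$ for $\xi=\min(S(\kappa)\setminus s(\kappa))$.

In (ii), let $A(\kappa)$ be the set of $\xi$ above $s(\kappa)$ such that $t+(\kappa,\xi)$ is bad whenever $t$ is bad, $t$ agrees with $s$ at all coordinates above $\kappa$, and $t(\kappa)\subseteq\xi$. For each value of $t(\kappa)$ there are fewer than $\kappa$ such $t$. So $A(\kappa)\in U_\kappa$ by (i), $\kappa$-completeness and normality. Adding new pairs $(\kappa,\xi)$ in lexicographic order shows that every extension of $(s,A)$ has a bad stem.

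It remains to choose $S\in\bigcap_{p\in\sigma[\bar G]}[p]$. For $\kappa\in D\cap X$, put
$$S(\kappa)=\bigcup\{s(\kappa):(s,A)\in\sigma[\bar G]\},$$
which has order type $\omega$ by genericity of $\bar G$. For $\kappa\in D\setminus X$, all these sets $s(\kappa)$ are empty, and we let $S(\kappa)$ consist of the first $\omega$ elements of $\bigcap\{A(\kappa):(s,A)\in\sigma[\bar G]\}$.

Again $F=\{p:S\in[p]\}$ is a filter containing $\sigma[\bar G]$. For a family $\mathcal E\in X$ of **fewer than $\min D$** dense sets, the set $E'$ of Section 2 is dense, by intersecting upper parts. So $F$ meets every member of $\mathcal E$.

The bound here is $\min D$ rather than $\lambda$, because a stem of $\mathbb D^*$ never uses up a coordinate. Proposition A therefore holds for $\mathbb D^*$ only with $\min D$ in place of $\lambda$, and the range of $\mu$ in the Corollary must be restricted accordingly. Since $\min D$ is inaccessible, Proposition B gives the precise statement:

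> **$\mathbb D^*$ is subcomplete, and is subcomplete above every infinite cardinal $\mu<\min D$.**

This restriction is necessary, since $\mathbb D^*$ adds a new countable subset of $\min D$. ∎

## References

1. G. Fuchs, *A characterization of generalized Příkrý sequences*, Arch. Math. Logic 44 (2005), 935–971.
2. G. Fuchs, *The subcompleteness of Magidor forcing*, Arch. Math. Logic 57 (2018).
3. G. Fuchs, *The strong Prikry property*, arXiv:1707.06705.
4. G. Fuchs and C. B. Switzer, *Iteration theorems for subversions of forcing classes*, arXiv:2006.13376.
5. R. B. Jensen, *Subcomplete forcing and $\mathcal L$-forcing*, in: E-recursion, Forcing and C\*-algebras, World Scientific, 2014.
6. K. Minden, *On subcomplete forcing*, Ph.D. thesis, CUNY Graduate Center, 2017, arXiv:1705.00386.
7. K. Minden, *The subcompleteness of diagonal Prikry forcing*, arXiv:1807.08782.
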